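# The degree of the major-index polynomials of an arbitrary permutation class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Opler proved that the number of permutations of length $n$ with major index $m$ avoiding a set $\Pi$ of patterns is eventually a polynomial in $n$. He found its degree $d(m)$ for single patterns and for some special sets. We describe $d(m)$ for every set $\Pi$, finite or infinite, in terms of an invariant $r$ that we call the width. For $2\le r<\infty$ we obtain an exact formula for all large $m$, and $d(m)=\sqrt{2rm}+O(1)$. For $r=1$ we determine the form of $d(m)$ up to bounded error. We also determine when the polynomial is zero. In width one the degree can be arithmetic: for $\Pi=\{132,3241,4231\}$ it equals $2$ exactly when $m$ is an odd prime.

## 1. Introduction

Write $\mathbb N=\{0,1,\dots\}$, $T_n=n(n+1)/2$ and $x_+=\max(x,0)$. Let $\iota_n$ and $\delta_n$ be the increasing and decreasing permutations of length $n$, and let $\oplus,\ominus$ be direct and skew sum. A *run* is a maximal increasing factor. The major index $\operatorname{maj}$ is the sum of the descent positions. The *core* of a permutation is the pattern that remains when its last run is deleted.

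Fix a set $\Pi$ of patterns; implied constants may depend on $\Pi$. Let $M_n^m$ count the $\Pi$-avoiding permutations of length $n$ with major index $m$. Let $K$ be the class of permutations that avoid the cores of all members of $\Pi$. The *magnitude* $k$ is the least length of an increasing core of a member of $\Pi$, or $\infty$ if there is none. For $r\ge1$ put
$$\mu_r(\ell)=\sum_{i\ge0}(\ell-ri)_+,\qquad \varphi_r(m)=\max\{\ell:\mu_r(\ell)\le m\}=\sqrt{2rm}+O(1).$$

### Previous results

Opler [1] proved that $M_n^m$ is eventually a polynomial in $n$. Let $d(m)$ be its degree, with $d(m)=0$ for the zero polynomial. He also proved the following.

- If $k=\infty$, then $d(m)=m$. If $k\le1$, then $d(m)=0$.
- The function $d$ is bounded if and only if $K$ is finite.
- If $2\le k<\infty$, then $d(m)\le\varphi_{k-1}(m)$. Equality holds if every pattern in $\Pi$ has only one descent, with a further hypothesis when $k=2$.

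He asked whether the remaining sets $\Pi$ obey any general rule, and exactly when $M_n^m$ is eventually zero. I know of no later progress on either question. The analogous theory for inversions is developed in [2, 3].

### New results

If $K$ is finite, the *width* of $\Pi$ is $r=0$. Otherwise, the width $r$ is the supremum of the integers $s$ such that, for every $t$, some member of $K$ is a concatenation of $t$ increasing sequences of length $s$.

Thus $r=\infty$ exactly when $k=\infty$, and $r\le k-1$ when $1\le k<\infty$. Proposition 6 computes $r$ by a finite test when $\Pi$ is finite. Opler's results give $d(m)=m$ for $r=\infty$ and $d(m)=O(1)$ for $r=0$. We treat all other widths.

**Theorem 1.** *Let $2\le r<\infty$. There are $e\in\mathbb N$ and sets $E_0,\dots,E_{r-1}\subseteq\mathbb Z$, each differing from $\mathbb N$ in finitely many elements, such that for all large $m$,*
$$d(m)=e+\max\{\ell: m-\mu_r(\ell)\in E_{\ell\bmod r}\}.$$
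*In particular, $d(m)=\sqrt{2rm}+O(1)$, and $d(m)=\varphi_r(m)+e$ unless $m$ is within a bounded distance of some $\mu_r(\ell)$. If $r=k-1$, then $d(m)=\varphi_r(m)$ for all $m$.*

For width one we need a list of functions $\mathbb N\to[0,\infty]$. In the list, $j,q\in\mathbb Z$ are parameters, and $C\subseteq\mathbb N$ is a singleton or a ray $\{c_0,c_0+1,\dots\}$. The variables range over $\mathbb N$, and $\min\emptyset=\infty$.

A *linear cost* is a function $n\mapsto\min\{b:n=j+sb\}$ with $s\in\mathbb N$. The *right costs* are the linear costs and

- (R) $\ x\mapsto\sqrt{2x/s}$, with $s\in\{1,2,\dots,\infty\}$.

The *left costs* are the linear costs and

- (L1) $\ y\mapsto\sqrt{2y(1+1/s)}$, with $s\in\{1,2,\dots,\infty\}$;
- (L2) $\ y\mapsto\min\{p+b: y=T_p-T_c+sb+j,\ c\in C,\ p\ge c+q\}$, with $s\in\mathbb N$;
- (L3) $\ y\mapsto\min\{p+\sqrt{2x/s}: y=T_p-T_c+x+j,\ c\in C,\ 2c\le p,\ x\le p\}$, with $s$ a positive integer.

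A left or right cost may also be altered at finitely many arguments.

**Theorem 2.** *If $r=1$, there is a finite set $\mathcal P$ of pairs $(\lambda,\rho)$, with $\lambda$ a left cost and $\rho$ a right cost, such that*
$$d(m)=\sup\big\{(t-\lambda(y)-\rho(x))_+ : (\lambda,\rho)\in\mathcal P,\ t,x,y\in\mathbb N,\ m=T_t-y+x\big\}+O(1).$$
*Moreover, $d(m)\le\sqrt{2m}+O(1)$ and $d(T_t)\ge t$.*

Two consequences follow. For every $\Pi$ of finite magnitude,
$$\limsup_{m\to\infty}\frac{d(m)^2}{2m}=r$$
is an integer, and the limit exists if $r\ne1$. Also, for $3\le k<\infty$, Opler's formula $d=\varphi_{k-1}$ holds if and only if $r=k-1$.

Let $\mathcal N$ be the set of $m$ for which $M_n^m$ is not eventually zero.

**Theorem 3.**

*(a) We have $m\in\mathcal N$ if and only if some permutation of length at most $m+2$ and major index $m$ avoids $\Pi$ whenever its last entry is inflated to an increasing interval.*

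*(b) Either $\mathcal N=\mathbb N$, or $\mathcal N$ differs in finitely many elements from $\{T_t+j:t\in\mathbb N,\ j\in J\}$ for a finite, possibly empty, set $J\subset\mathbb Z$.*

*(c) The set $\mathcal N$ is finite if and only if, for some $n$, each of the following six permutations contains a pattern from $\Pi$:*
$$\iota_n\ominus\iota_n,\quad \delta_n\ominus\iota_n,\quad \delta_n\oplus\iota_n,\quad (\iota_n\ominus1)\oplus\iota_n,\quad \iota_n\oplus21\oplus\iota_n,\quad \iota_n\oplus(1\ominus\iota_n).$$

The next theorem shows that both the Diophantine conditions and the square roots in Theorem 2 are needed.

**Theorem 4.** *Let $m\ge1$.*

*(a) For $\Pi=\{132,3241,4231\}$, $d(m)$ is the largest number $t(m)$ of consecutive positive integers with sum $m$. Thus $d(m)=1$ exactly for powers of $2$, and $d(m)=2$ exactly for odd primes.*

*(b) For $\Pi=\{132,3241,4231,543216\}$, $d(m)=\min(3,t(m))$.*

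*(c) For $\Pi=\{231,4132\}$, $d(m)=\theta(m)-\theta(T_{\theta(m)}-m)$, where $\theta(y)=\min\{p\in\mathbb N:T_p\ge y\}$.*

By (b), a bounded degree need not be eventually periodic. In (c), the difference $\sqrt{2m}-d(m)$ oscillates on the scale $m^{1/4}$.

We do not claim that every listed cost occurs, and we give no algorithm for finding the sets $E_i$ or $\mathcal P$.

### Tools

We use the theorems of Ramsey and Erdős–Szekeres, and the following facts about well-quasi-orders (wqos); see [4]. An *ideal* is a nonempty directed down-set.

- Every down-set of a wqo is a finite union of ideals.
- A finite product of wqos is a wqo, and its ideals are the products of ideals.
- If $P$ is a wqo, then so is the set $P^*$ of finite words, ordered by deleting and decreasing letters (Higman [5]). Its ideals are exactly the finite concatenations of *atoms*. An atom is either $I\cup\{\text{empty word}\}$ with $I$ an ideal of $P$, or $J^*$ with $J$ a down-set of $P$ (Kabil and Pouzet [6]; see [4, Theorem 4.11]).

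We call an atom $J^*$ with $J\neq\emptyset$ a *star*.

## 2. Witnesses and width

A *witness* consists of a finite sequence $\gamma$ of distinct reals, an infinite set $Z$ of other reals with a least element $z$, and a set $F$ of entries of $\gamma$, called *marks*. We require:

- (W1) $\gamma$, followed by any finite subset of $Z$ in increasing order, avoids $\Pi$.
- (W2) $\gamma$ is empty, or its last entry exceeds $z$.
- (W3) Each of the $|F|+1$ intervals of $\mathbb R\setminus F$ contains infinitely many points of $Z$.

Every mark exceeds $z$. We may remove marks freely, and we may delete entries of $\gamma$ as long as (W2) still holds.

The *weight* of $\gamma$, or of the witness, is $|\gamma|+\operatorname{maj}\gamma$. If the runs of $\gamma$ have lengths $c_1,c_2,\dots$, **numbered from the right**, the weight is $\sum_i ic_i$.

The next lemma refines Opler's decomposition into cores and padding profiles [1].

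**Lemma 5.** *(a) We have $m\in\mathcal N$ if and only if there is a witness of weight $m$. In that case, $d(m)$ is the largest number of marks in such a witness.*

*(b) The marks of a witness form a pattern in $K$. Every member of $K$ is the pattern of a fully marked witness.*

*Proof.* (a) A permutation of major index $m$ has a core $\gamma$ of weight $m$, and there are finitely many such cores. The values of $\gamma$ determine $|\gamma|+1$ gaps. For $a\in\mathbb N^{|\gamma|+1}$, append to $\gamma$ an increasing sequence with $a_i$ entries in gap $i$. The vectors $a$ for which the result avoids $\Pi$ form a down-set. This is a finite union of boxes $\{a\le b\}$ with $b\in(\mathbb N\cup\{\infty\})^{|\gamma|+1}$.

Finite boxes contribute nothing for large $n$. A box with $f+1\ge1$ infinite coordinates contributes $O(n^f)$ permutations of length $n$. If it contributes any permutation whose core is $\gamma$, then placing $b_i$ points in gap $i$ gives a witness. We obtain $f$ marks by choosing one entry between each two successive infinite gaps.

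Conversely, a witness with $f$ marks has at least $f+1$ gaps that contain infinitely many points of $Z$. Taking $z$ together with arbitrary numbers of points from these gaps gives $\Omega(n^f)$ permutations of length $n$ with core $\gamma$.

(b) If the marks contained the core of some $\sigma\in\Pi$, then (W3) would supply the last run of $\sigma$, contradicting (W1).

Conversely, suppose that $\gamma$ followed by an increasing sequence contains $\sigma$. The part of the occurrence outside $\gamma$ lies in the last run of $\sigma$, so $\gamma$ contains the core of $\sigma$. Hence, for $\gamma\in K$, every gap can be filled with infinitely many points. ∎

Let $Q$ be a partition of $\{1,\dots,s\}$ into intervals, numbered in increasing order, and let $[a]$ be the number of the interval containing $a$. Define a permutation $G_t(Q)$ as follows. Its positions are the pairs $(i,a)$ with $1\le i\le t$ and $1\le a\le s$, in lexicographic order. Its values are ordered lexicographically by $([a],-i,a)$.

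**Proposition 6.** *Let $k<\infty$ and $s\ge1$. Then $r\ge s$ if and only if, for one of the $2^{s-1}$ partitions $Q$, no core $\gamma$ of a member of $\Pi$ occurs in $G_{|\gamma|}(Q)$.*

*Proof.* The permutation $G_t(Q)$ consists of $t$ increasing pieces of length $s$, any $t'$ of which form $G_{t'}(Q)$. So the condition says that $G_t(Q)\in K$ for all $t$, and this implies $r\ge s$.

Conversely, suppose $r\ge s$. By Ramsey's theorem, $K$ contains concatenations of arbitrarily many pieces $x_{i,1}<\dots<x_{i,s}$ such that, for $i<j$, the comparison of $x_{i,a}$ with $x_{j,b}$ depends only on $(a,b)$. Since $\iota_k\notin K$, each $x_{i,a}$ decreases with $i$. Hence $x_{i,a}>x_{j,b}$ whenever $i<j$ and $a\ge b$.

For $a<b$, write $a\sim b$ if $x_{i,a}>x_{j,b}$ for $i<j$. Comparing three pieces shows that $\sim$ is transitive. Also, $a\sim b$ implies $a'\sim b'$ whenever $a\le a'<b'\le b$. So $\sim$ defines a partition $Q$ into intervals, and the pattern is $G_t(Q)$. Some $Q$ occurs for infinitely many $t$. ∎

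## 3. Proof of Theorem 1

### The upper bound

In this subsection we allow $1\le r<\infty$.

A *cutting* of a member of $K$ writes it as a concatenation of increasing, possibly empty, pieces. Let their lengths, numbered from the right, be $f_1,f_2,\dots$, extended by zeros. Put
$$\varepsilon_i=\sum_{h=1}^i(f_h-r)\qquad(i\ge0).$$
Every piece has length less than $k$. By the definition of $r$, only boundedly many pieces are longer than $r$. So there is a constant $H$ with $\sum_h(f_h-r)_+\le H$ for all cuttings.

Define $e$ to be the largest integer with this property: for every $t$ there are a cutting of a member of $K$ and an index $i\geq 0$ such that $\varepsilon_i\ge e$, and $f_h\ge r$ for at least $t$ indices $h>i$. Then $0\le e\le H$.

By maximality, there is $t_0$ such that, whenever $\varepsilon_i>e$, fewer than $t_0$ indices $h>i$ have $f_h\ge r$. For such an $i$ we get $\varepsilon_{i+q}<H-q+t_0$ for all $q\ge0$. Applying this to the first such $i$ shows that **at most $H+t_0$ indices have $\varepsilon_i>e$**. Therefore
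$$\sum_i(\varepsilon_i-e)_+\le B:=H(H+t_0).$$

Consider a witness of weight $m$ with $\ell+e$ marks, where $\ell\ge0$. Its runs, of lengths $c_i$, induce a cutting of the marks, with lengths $f_i$. Exactly $\ell+e-ri-\varepsilon_i$ marks lie in runs of index greater than $i$. Hence
$$\sum_i if_i\ \ge\sum_{0\le i\le\ell/r}(\ell+e-ri-\varepsilon_i)=\mu_r(\ell)+\sum_{0\le i\le\ell/r}(e-\varepsilon_i).$$
It follows that
$$m\ \ge\ \mu_r(\ell)-B+\#\{i\le\ell/r:\varepsilon_i<e\}+\sum_i i(c_i-f_i).\tag{1}$$
In particular,
$$d(m)\le\varphi_r(m+B)+e.\tag{2}$$

### The lower bound

For the rest of this section let $r\ge2$.

**Lemma 7.** *As $(c_1,c_2,\dots)$ ranges over the compositions of $\ell$ with parts in $\{1,\dots,r\}$, the sum $\sum ic_i$ takes every integer value in $[\mu_r(\ell),T_\ell]$.*

*Proof.* We may assume $\ell\ge1$. The sum equals the sum of the set $S$ of nonzero tail sums $c_i+c_{i+1}+\cdots$. The possible sets $S$ are the subsets of $\{1,\dots,\ell\}$ that contain $\ell$ and for which successive elements of $S\cup\{0\}$ differ by at most $r$.

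Start from $S=\{\ell,\ell-r,\dots\}$, whose sum is $\mu_r(\ell)$. While $S\ne\{1,\dots,\ell\}$, insert the least missing positive integer $a$, and remove $a-1$ if $a>1$. This raises the sum by one, and preserves the conditions because $r\ge2$. ∎

Take the cuttings in the definition of $e$. Among the pieces of index at most $i$, delete those of length at most $r$. Among the pieces of larger index, keep only $t$, each trimmed to length $r$.

By the pigeonhole principle, there are fixed $f_1,\dots,f_u$ such that, for every $t$, some member of $K$ has a cutting with lengths
$$(f_1,\dots,f_u,\underbrace{r,\dots,r}_{t}).$$
Here $\varepsilon_u\ge e$, so $\varepsilon_u=e$ by maximality. By Erdős–Szekeres, we may assume that the first entries of the $t$ pieces of length $r$ decrease from left to right.

For $t>t_0$, every junction among the pieces $1,\dots,u+1$ is a descent. Otherwise we could merge two of them and obtain $\varepsilon_u=e+r$, with $t-1\ge t_0$ pieces of length $r$ at larger indices.

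Keep these $u+1$ pieces whole, and keep nonempty initial segments of any number of the other pieces. Every junction is then a descent. So, for every composition $c$ with parts at most $r$, the class $K$ contains a permutation with run lengths $(f_1,\dots,f_u,r,c_1,c_2,\dots)$.

If $c$ is a composition of $\ell'=\ell-r(u+1)$, this permutation has length $\ell+e$ and weight
$$\mu_r(\ell)+\kappa+\Big(\sum_i ic_i-\mu_r(\ell')\Big),\qquad\text{where }\kappa=\sum_{i\le u}i(f_i-r).$$
By Lemma 7, the bracket takes every value from $0$ to $T_{\ell'}-\mu_r(\ell')$. This bound grows quadratically in $\ell$, while $\mu_r(\ell+1)-\mu_r(\ell)=\lfloor\ell/r\rfloor+1$. Lemma 5 now gives
$$d(m)\ge\varphi_r(m-\kappa)+e\quad\text{for all large }m.\tag{3}$$

If $r=k-1$, then $u=e=0$ and no piece needs to be kept whole. So $K$ contains permutations of length $\ell$ of every weight in $[\mu_r(\ell),T_\ell]$. For all $\ell\ge0$,
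$$\mu_r(\ell+1)-1\le\lfloor(\ell+2)^2/4\rfloor-1\le T_\ell .$$
Hence $d(m)\ge\varphi_r(m)$ for all $m$, and Opler's upper bound gives equality.

### Periodicity near the jumps

Let $P(\ell,j)$ be the statement $d(\mu_r(\ell)+j)\ge\ell+e$. For large $\ell$, it is false for all $j<-B$ by (2), and true for all $j\ge\kappa$ by (3). Fix $j\in[-B,\kappa)$. We claim that $P(\ell,j)$ implies $P(\ell-r,j)$ for large $\ell$.

Take a witness of weight $\mu_r(\ell)+j$ with $\ell+e$ marks. By (1), every run of index greater than $j+B$ is fully marked, and at most $j+B$ indices $i\le\ell/r$ have $\varepsilon_i<e$. At most $H+t_0$ indices have $\varepsilon_i>e$. So, for large $\ell$, there are $2k+2$ consecutive indices $i>j+B$ with $\varepsilon_{i-1}=\varepsilon_i=e$. The corresponding runs are fully marked and have length $r$.

For one of these indices $i$, other than the two extreme ones, the last entry of run $i+1$ exceeds the first entry of run $i-1$. Otherwise alternate runs would form an increasing sequence of more than $k$ marks.

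Delete this run $i$. Its neighbours do not merge, so the weight drops by $ri$ plus the number of entries to its left. That is,
$$ri+(\ell+e-ri-\varepsilon_i)=\ell=\mu_r(\ell)-\mu_r(\ell-r).$$
The number of marks drops by $r$, which proves the claim.

Thus, for each of these finitely many $j$, the truth of $P(\ell,j)$ eventually depends only on $\ell\bmod r$. Let $E_a$ be the set of all $j\in\mathbb Z$ for which $P(\ell,j)$ holds for all large $\ell\equiv a\pmod r$. For all large $\ell$ and all $m$,
$$d(m)\ge\ell+e\iff m-\mu_r(\ell)\in E_{\ell\bmod r}.$$
Since $d(m)\to\infty$, Theorem 1 follows. ∎

**Example.** The cores of $\Pi=\{2431,23451,5672341\}$ are $132$, $1234$ and $456123$. Any increasing triple followed by another increasing triple contains one of these cores. On the other hand, $12\ominus\dots\ominus12\ominus123\in K$. So $r=2$ and $e=1$, and $d(m)=2\sqrt m+O(1)$. The bound in [1] is $\sqrt{6m}+O(1)$.

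## 4. Descent words and the proof of Theorem 3

The *word* of a witness records the ascents $A$ and descents $D$ of the sequence
$$+\infty,\gamma_1,\dots,\gamma_L,z.$$
It begins and ends with $D$. A *block* is a maximal constant factor of the word. A block of length $b$ spans $b+1$ entries, of which $b-1$ are *interior*.

Positions in words are **numbered from $0$**. For a word $w$, define:

- $|w|_A$ and $|w|_D$, the numbers of letters $A$ and $D$;
- $\alpha(w)$ and $\beta(w)$, the sums of the positions of $A$ and of $D$, respectively;
- $\zeta(w)$, the number of pairs consisting of a $D$ and a later $A$;
- $\xi(w)$, the number of pairs consisting of an $A$ and a later $D$.

A witness with word $w$ has weight $\beta(w)$. For fixed words $h,h'$, direct summation gives
$$\beta(hD^bh')=T_{b+n}+j,\qquad n=|h|+|h'|_D-1,\tag{4}$$
where $j$ does not depend on $b$.

**Lemma 8.** *Each of the following operations turns the word of a witness into the word of a witness. The interior entries of all blocks not involved are retained, with their marks.*

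*(i) Shorten a block by deleting any chosen interior entry.*

*(ii) Delete two adjacent blocks.*

*(iii) Replace an initial $DAD$ by $DD$.*

*(iv) Replace a factor $(DA)^{n'}$ that is a union of blocks by a suitable one of $(D^nA)^n$ and $(DA^n)^n$, provided $n'$ is large enough in terms of $n$. Likewise, replace $(AD)^{n'}$ by a suitable one of $(AD^n)^n$ and $(A^nD)^n$.*

*Proof.* Part (i) is clear. For (iii), delete $\gamma_1$.

For (ii), a pair of blocks $D^bA^a$ runs between two peaks. Keep the higher peak, and delete the other peak and everything between them. A pair $A^aD^b$ runs between two valleys; in the same way, keep only the lower valley. If the later valley is $z$ and the earlier one is lower, move the earlier one into $Z$, where it becomes the least element.

For (iv), keep the first two and last two entries spanned by the factor. Between them, choose a long monotone subsequence of the valleys. If it decreases, also keep the peak immediately after every $n$-th chosen valley. If it increases, also keep the peak immediately before every $n$-th chosen valley. Delete the other entries spanned by the factor.

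The new factor has the same first and last letters as the old one, and it contains $(D^nA)^{n+1}$ or $(DA^n)^{n+1}$. Finish by using (i) and (ii). ∎

*Proof of Theorem 3.* In any witness we can choose an infinite set $I\subseteq Z\setminus\{z\}$ lying in a single gap of $\gamma$.

(a) If $m\in\mathcal N$, take a witness of weight $m$ and use $\gamma$ followed by $z$ and one point of $I$. Conversely, inflating the last entry preserves the major index.

(c) Suppose that all members of one of the six families avoid $\Pi$. Lengthening only the final $\iota_n$ preserves both avoidance and the major index, and that major index is at least $n$. So $\mathcal N$ is infinite.

Conversely, if $\mathcal N$ is infinite, there are witnesses with $\gamma$ arbitrarily long. Before its last entry, $\gamma$ then has a long monotone subsequence that lies entirely above $I$, entirely between $z$ and $I$, or entirely below $z$.

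- If it lies above $I$, then together with $I$ it gives the first or second family.
- If it is decreasing and lies below $I$, we get the third family.
- If it is increasing and lies between $z$ and $I$, adding $z$ gives the fourth family.
- If it is increasing and lies below $z$, add the last entry of $\gamma$. When that entry is below $I$, also add $z$ to get the fifth family. When it is above $I$, we get the sixth family.

One family occurs for arbitrarily large $n$, and hence for all $n$.

(b) Suppose first that witness words have arbitrarily long $A$-blocks. Lemma 8(i),(ii) gives all the words $DA^aD$ with $a\geq 1$, and so all weights at least $2$. Keeping no entries of $\gamma$, or only its last entry, gives weights $0$ and $1$. Hence $\mathcal N=\mathbb N$.

Suppose next that a witness word can have two arbitrarily long $D$-blocks. We then obtain all the words $D^b$ and $D^bAD^{b'}$ with $b,b'\ge1$. Those of length $c+1\ge2$ have the weights $T_c-i$ for $0\le i<c$. Again $\mathcal N=\mathbb N$.

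If the number of blocks is unbounded, Lemma 8(i),(iv) leads to one of these two situations.

In the remaining case, all witness words lie in finitely many families $\{hD^bh':b\ge1\}$ in which $D^b$ is a block. By Lemma 8(i), each family either contains finitely many witness words or consists entirely of them. Now apply (4). ∎

## 5. Proof of Theorem 2

Let $r=1$. The class $K$ is infinite and avoids $\iota_k$, so it contains every $\delta_t$. Hence $d(T_t)\ge t$. The upper bound $d(m)\le\sqrt{2m}+O(1)$ follows from (2).

Below, two functions with values in $[0,\infty]$ *agree up to $O(1)$* if they are infinite at the same arguments and have bounded difference elsewhere.

### Step 1: concentrating the marks

Suppose that, for every $N$, some witness has an ascent $a<b$ of $\gamma$ with at least $N$ marks before $a$ and at least $N$ marks after $b$.

Keep this ascent and long decreasing sequences of marks on both sides of it. Then delete the larger of $a$ and the entry preceding it, and the smaller of $b$ and the entry following it. The result has exactly one ascent. The top of this ascent exceeds $z$, and all entries outside it are marked.

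Taking factors gives witnesses of length $L$, with at least $L-2$ marks, of every weight $T_L-i$ with $0\le i<L$. So $d(m)=\sqrt{2m}+O(1)$. The theorem then holds with $\lambda$ the linear cost with $j=s=0$, and $\rho$ the cost (R) with $s=\infty$.

We may therefore assume that, for some $N$, no such ascent exists. Then no ascent lies between the $(N+1)$-st mark from the left and the $(N+1)$-st mark from the right. So **all but at most $2N+2$ marks of any witness are interior to a single $D$-block**.

### Step 2: decomposition into ideals

A *left syllable* is a word $D^bA^a$, and a *right syllable* is a word $A^aD^b$, where $a,b\ge1$. A *left word* is a concatenation of left syllables, possibly empty. *Right words* are defined in the same way. Order syllables by comparing exponents, and order left words and right words by Higman's order.

Let $u$ be a left word, $f\in\mathbb N$, and $v$ a right word. Call $(u,f,v)$ *realised* if some witness has word $uD^{f+1}v$ and all $f$ interior entries of the middle block are marked.

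By Lemma 8(i),(ii), the realised triples form a down-set in a wqo. In its decomposition into ideals, keep the ideals in which $f$ is unbounded. We obtain a constant $f_0$ and finitely many sets $\mathcal L\times\mathbb N\times\mathcal R$, with $\mathcal L$ and $\mathcal R$ ideals, such that:

($*$) All triples in these sets are realised, and every realised triple with $f\ge f_0$ lies in one of them.

We may enlarge the sets as long as ($*$) is preserved.

In particular, **we may assume that every star contains a syllable of length three**. In a left ideal, the only star without such a syllable is $\{DA\}^*$. Write $\mathcal L=\mathcal L_1\{DA\}^*\mathcal L_2$. We claim that this star can be replaced by $\{DA,DDA\}^*$ or by $\{DA,DAA\}^*$.

If both replacements fail, take an unrealised triple for each. By directedness, the corresponding parts of these two triples have common upper bounds $u_1\in\mathcal L_1$, $u_2\in\mathcal L_2$, $f\in\mathbb N$ and $v\in\mathcal R$. Apply Lemma 8(iv), with $n$ large, to the realised triple $(u_1(DA)^{n'}u_2,f,v)$. The result is realised and dominates one of the two unrealised triples, a contradiction. The same argument applies to right ideals.

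For a word $uD^{g+1}v$, put $t=|u|+g+|v|_D$. Then
$$\beta(uD^{g+1}v)=T_t-\alpha(u)+\xi(v).$$
Indeed, changing the $A$'s of $u$ to $D$'s and deleting the $A$'s of $v$ produces $D^{t+1}$. Define
$$\lambda_{\mathcal L}(y)=\min\{|u|:u\in\mathcal L,\ \alpha(u)=y\},\qquad \rho_{\mathcal R}(x)=\min\{|v|_D:v\in\mathcal R,\ \xi(v)=x\}.$$
For any finite family satisfying ($*$), we have
$$d(m)=\max_{(\mathcal L,\mathcal R)}\ \sup_{m=T_t-y+x}\big(t-\lambda_{\mathcal L}(y)-\rho_{\mathcal R}(x)\big)_++O(1).\tag{5}$$

The lower bound on $d(m)$ follows from Lemma 5. For the upper bound, we may assume $d(m)>2N+2+f_0$. Take a witness of weight $m$ with $d(m)$ marks. Write its word as $uD^{g+1}v$, where the middle block has $f\ge d(m)-2N-2$ interior marks. Deleting the unmarked interior entries of this block shows that $(u,f,v)$ is realised. So $(u,v)$ lies in one of the sets $\mathcal L\times\mathcal R$, and $t-|u|-|v|_D=g\ge f$. This proves (5).

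It remains to show that, after permitted enlargements, each $\lambda_{\mathcal L}$ agrees up to $O(1)$ with a minimum of finitely many left costs, and each $\rho_{\mathcal R}$ with a minimum of finitely many right costs.

### Step 3: ideals with bounded $A$-blocks

An ideal of left words with bounded $A$-blocks and no star is a finite union of *simple sets*
$$\{h_0D^{b_1}h_1\cdots D^{b_n}h_n:b_1,\dots,b_n\in\mathbb N\},$$
where the $h_i$ are fixed words and the variable factors lie in distinct blocks. On a simple set, $|u|_A$ is constant, and both $|u|$ and $|u|_D$ equal $\sum b_i+O(1)$. Each of $\alpha$ and $\zeta$ has the form $j+\sum s_ib_i$ with $s_i\in\mathbb N$.

**Lemma 9.** *The function $x\mapsto\min\{\sum b_i:x=j+\sum s_ib_i\}$ agrees up to $O(1)$ with a minimum of finitely many linear costs.*

*Proof.* This is clear if no coefficient is positive. Otherwise let $s_1>0$ be the largest coefficient. If $i>1$ and $b_i\ge s_1$, replace $(b_1,b_i)$ by $(b_1+s_i,\,b_i-s_1)$. This preserves $x$ and does not increase $\sum b_i$. So we may assume $b_i<s_1$ for all $i>1$, which leaves finitely many choices for these variables. ∎

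**Lemma 10.** *Let $\mathcal L$ be an ideal of left words with bounded $A$-blocks and at least one star. Suppose that each star contains a syllable of length three. Let $s$ be the largest exponent of $A$ in its stars.*

*(a) There is $H'$ such that every factor $w$ of a word in $\mathcal L$ satisfies $|w|_A\le s|w|_D+H'$.*

*(b) For all large $y$, we have $\lambda_{\mathcal L}(y)=\sqrt{2y(1+1/s)}+O(1)$.*

*(c) For all large $x$, we have $\min\{|u|_D:u\in\mathcal L,\ \zeta(u)=x\}=\sqrt{2x/s}+O(1)$.*

*(d) Every large $x$ equals $\beta(uD)$ for some $u\in\mathcal L$ with $|u|=O(\sqrt x)$.*

*Proof.* A factor $w$ meets at most $|w|_D+1$ blocks of $A$'s. All but boundedly many of them have length at most $s$, and the others have bounded length. This proves (a).

The statistic $\alpha(u)$ is the sum of $|w|_A$ over the proper suffixes $w$ of $u$. The statistic $\zeta(u)$ is the same sum over the suffixes that begin with $D$. So (a) gives
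$$\alpha(u)\le\frac{s|u|^2}{2(s+1)}+O(|u|),\qquad \zeta(u)\le\sum_{i=1}^{|u|_D}(si+H').$$
These are the lower bounds in (b) and (c).

For the constructions, put $\sigma=DA^s$. Put $\tau=DA^{s-1}$ if $s\ge2$, and $\tau=DDA$ if $s=1$. Then $\{\sigma,\tau\}^*\subseteq\mathcal L$. Replacing $\sigma\tau$ by $\tau\sigma$ changes one factor $AD$ to $DA$. This increases $\alpha(u)$ and $\zeta(u)$ by one, and decreases $\beta(uD)$ by one. So each of these three statistics takes $ng+1$ consecutive values on the rearrangements of the syllables of $\sigma^n\tau^g$.

For fixed $g$, the value at $\sigma^n\tau^g$ is a quadratic polynomial in $n$. Its leading coefficient is $\eta/2$, where $\eta=s(s+1)$ for $\alpha$, $\eta=s$ for $\zeta$, and $\eta=s+1$ for $\beta(uD)$.

Take $g=\eta+1$. The intervals of values for $n$ and $n+1$ then overlap when $n$ is large. So every large value $x$ is attained with $n=\sqrt{2x/\eta}+O(1)$. Since $|u|=(s+1)n+O(1)$ and $|u|_D=n+O(1)$, this proves (b)–(d). ∎

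### Step 4: right ideals

If $\mathcal R$ has unbounded $A$-blocks, then it contains $A^xD$ for all $x\ge1$. So $\rho_{\mathcal R}$ is bounded, which gives (R) with $s=\infty$.

Otherwise, reverse the words. This turns right words into left words and $\xi$ into $\zeta$. Lemma 9 or Lemma 10(c) now applies.

### Step 5: left ideals

For any set $\mathcal L$ of left words we have $\lambda_{\mathcal L}(y)\ge\sqrt{2y}-O(1)$, because $\alpha(u)\le T_{|u|}$. So a matching upper bound for large $y$ gives (L1) with $s=\infty$.

**Case 1: the $A$-blocks of $\mathcal L$ are bounded.** Apply Lemma 9 or Lemma 10(b).

**Case 2: $DA^nDA^n\in\mathcal L$ for all $n$.** By Lemma 8(iii), we may adjoin all the words $DDA^a$ with $a\ge1$ to $\mathcal L$. For $p\ge2$, the words
$$DA^p,\qquad DDA^{p-1},\qquad DA^aDA^{p-1-a}\quad(1\le a\le p-2)$$
have length $p+1$. Their values of $\alpha$ are the numbers $T_p-i$ with $0\le i<p$. This gives (L1) with $s=\infty$.

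**Case 3: neither of these holds.** Then exactly one atom has unbounded exponents of $A$, and it is not a star. Let $\mathcal L_1$ and $\mathcal L_2$ be the concatenations of the atoms before and after it. Both have bounded $A$-blocks.

The words that do not use this atom form the ideal $\mathcal L_1\mathcal L_2$, which is covered by Case 1. For some $b_0\le\infty$, the other words are
$$u=hA^au',\qquad a\ge1,\quad u'\in\mathcal L_2,\quad h\in\mathcal H:=\mathcal L_1\{D^b:1\le b\le b_0\}.$$
Put $p=|h|+a+|u'|_A-1$. Deleting the $D$'s of $u'$ leaves a word with positions $0,\dots,p$, and reinserting them raises $\alpha$ by $\zeta(u')$. Hence
$$\alpha(u)=T_p-\beta(h)+\zeta(u'),\qquad |u|=p+1+|u'|_D.\tag{6}$$
The only restriction on $p$ is $p\ge|h|+|u'|_A$.

*Case 3a: $\mathcal L_1$ has a star, or words of $\mathcal H$ can have two arbitrarily long $D$-blocks.*

We can arrange that every large $x$ equals $\beta(h)$ for a word $h$ such that $|h|=O(\sqrt x)$ and $hA^a\in\mathcal L$ for all $a\ge1$. In the first situation, this is Lemma 10(d). In the second, Lemma 8(i),(ii) allows us to adjoin all the words $hA^a$ with $h=D^b$ or $h=D^bAD^{b'}$, where $a,b,b'\ge1$. The words $h$ of this form with length $c+1$ give all the values $\beta(h)=T_c-i$ with $0\le i<c$.

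Given a large $y$, take the least $p$ for which $x=T_p-y$ exceeds the threshold for this property. Then $p=\sqrt{2y}+O(1)$ and $x=O(p)$. The corresponding $h$ has $|h|=O(\sqrt p)$, so $|h|\le p$. Equation (6), with $u'$ empty, gives (L1) with $s=\infty$.

*Case 3b: the remaining case.*

Now $\mathcal H$ is a finite union of simple sets, each with at most one variable exponent. We treat each of them separately. By (4), its words are parametrised by $c\in C$, where $C$ is a singleton or a ray, with $\beta(h)=T_c-j$ and $|h|=c+q$. Equation (6) becomes
$$\alpha(u)=T_p-T_c+\zeta(u')+j,\qquad |u|=p+1+|u'|_D,\qquad p\ge c+q+|u'|_A.\tag{7}$$
If $\mathcal L_2$ has no star, split it into simple sets. Lemma 9 then gives finitely many costs (L2).

Suppose that $\mathcal L_2$ has a star. Take $s$ and $H'$ from Lemma 10, and choose $x_0$ such that Lemma 10(c) holds for $x\ge x_0$. A left word satisfies $\zeta(u')\ge\max(|u'|_A,|u'|_D)$, so only finitely many $u'$ have $\zeta(u')<x_0$. Each of them contributes a cost (L2) with coefficient $0$ on $b$.

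We claim that, for large $y$, the least length among the words with $\alpha(u)=y$ and $\zeta(u')\ge x_0$ is $\Lambda(y)+O(1)$, where
$$\Lambda(y)=\min\{p+\sqrt{2x/s}:y=T_p-T_c+x+j+x_0,\ c\in C,\ 2c\le p,\ 0\le x\le p\}.$$
This is a cost (L3). Taking $c=\min C$ shows that $\Lambda(y)\le\sqrt{2y}+O(y^{1/4})$ for large $y$.

For the upper bound, take $(p,c,x)$ attaining $\Lambda(y)$. Lemma 10 gives $u'\in\mathcal L_2$ with
$$\zeta(u')=x+x_0,\qquad |u'|_D=\sqrt{2x/s}+O(1),\qquad |u'|_A=O(\sqrt p).$$
Since $c\le p/2$ and $p\to\infty$ with $y$, the restriction in (7) holds for large $y$.

For the lower bound, take a word as in (7), and put $b=|u'|_D$ and $X=\zeta(u')\ge x_0$. By Lemma 10(a) and the inequality $|u'|_A\le p$,
$$X\le\sum_{i=1}^{b}\min(p,\ si+H').\tag{8}$$
While $X-x_0>p$, replace the numbers $(p,b,X)$ by $(p+1,\,b-1,\,X-p-1)$. This preserves $T_p+X$, the sum $p+b$, the inequality (8), and the condition $X\ge x_0$.

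When the process stops, $x=X-x_0$ lies in $[0,p]$, and (8) gives $b\ge\sqrt{2x/s}-O(1)$. If $2c\le p$, then $|u|=p+b+1\ge\Lambda(y)-O(1)$. If $2c>p$, then $y\le\frac38p^2+O(p)$, so for large $y$,
$$|u|\ge p\ge\sqrt{8y/3}-O(1)>\Lambda(y).$$
This proves the claim.

All cases are now covered. Substituting the resulting minima into (5) proves Theorem 2. ∎

## 6. Proof of Theorem 4

**(a)** If the descent set of a permutation is not an interval, then two of its descents are separated by a nonempty stretch of ascents. Their four entries form one of $2143$, $3142$, $4132$, $3241$, $4231$. The first three contain $132$. So every $\Pi$-avoider has an interval as its descent set.

A witness of weight $m$ with $t$ runs therefore expresses $m$ as a sum of $t$ consecutive positive integers. The core of $132$ is $12$, so each run has at most one mark. Hence $d(m)\le t(m)$.

Conversely, let $m=p+(p+1)+\dots+(p+t-1)$ with $p\ge1$, and take $\gamma=\iota_p\ominus\delta_{t-1}$. Put infinitely many points of $Z$ in every gap except those between two entries of $\iota_p$. Mark the last $t$ entries of $\gamma$.

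Every pattern that occurs has an interval as its descent set, so $3241$ and $4231$ are avoided. In an occurrence of $132$, the first two entries would lie in $\iota_p$, and no later entry lies between them in value. So we have a witness of weight $m$ with $t$ marks, and $d(m)=t(m)$.

By Sylvester's classical theorem, the number of representations of $m$ as a sum of one or more consecutive positive integers equals the number of odd divisors of $m$. Different representations have different lengths, and length $2$ occurs exactly for odd $m\ge3$. The statements about powers of $2$ and odd primes follow.

**(b)** The core of $543216$ is $4321$. So $K$ avoids $12$ and $4321$, and $d(m)\le\min(3,t(m))$.

If $t\le3$, the witness in (a) has no decreasing subsequence of length five, so it avoids $543216$.

If $t\ge4$, keep only the points of $Z$ in the four lowest gaps, and mark only the three lowest entries of $\gamma$. The last entry of an occurrence of $543216$ would have to lie in $Z$. Only three entries of $\gamma$ can lie below it, so every decreasing sequence below it has length at most four. Hence we have a witness with three marks.

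**(c)** We first show that no ascent of a witness starts at or after a mark $a$. Suppose that $b<c$ is such an ascent. We may choose it so that $c$ is followed by a smaller entry $c'$, possibly $z$.

If $c>a$, then $a,c,z$ form $231$. Otherwise $b<c<a$. Then $b,c,c'$ form $231$ if $c'<b$, and $a,b,c,c'$ form $4132$ if $c'>b$. Each case is a contradiction.

Let a witness of weight $m$ have length $L$, and let its last ascent be at position $p$, with $p=0$ if there is none. It has at most $L-p$ marks. The sum of its ascent positions is $T_L-m\le T_p$. So $L\ge\theta(m)$, and there are at most $L-\theta(T_L-m)$ marks.

This bound is non-increasing in $L$. Indeed, if $y=T_L-m$ and $q=\theta(y)$, then $q\le L$ and $y\ge T_q-q$, so $y+L+1>T_q$. Therefore
$$d(m)\le\theta(m)-\theta(T_{\theta(m)}-m).$$

For equality, put $L=\theta(m)$, $y=T_L-m$ and $q=\theta(y)$. Then $q\le y<L$, and $y$ is the sum of a subset $S$ of $\{1,\dots,q\}$. Let $\gamma$ be the direct sum of decreasing permutations that has length $L$ and ascent set $S$. It has weight $m$, and its last summand has at least $L-q$ entries. Mark these entries, and put infinitely many points of $Z$ in each gap adjacent to one of them.

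Every resulting permutation is a direct sum of decreasing permutations and one permutation that first decreases and then increases. The patterns $231$ and $4132$ are sum-indecomposable, and each has an ascent followed by a descent, so neither occurs. This witness attains the bound. ∎

## References

[1] M. Opler, *Major index distribution over permutation classes*, arXiv:1505.07135 (2015).

[2] A. Claesson, V. Jelínek and E. Steingrímsson, *Upper bounds for the Stanley–Wilf limit of 1324 and other layered patterns*, J. Combin. Theory Ser. A 119 (2012), 1680–1691.

[3] A. Claesson, S. Linusson, H. Ulfarsson and E. Verkama, *Inversion monotonicity in subclasses of the 1324-avoiders*, arXiv:2604.01143 (2026).

[4] J. Goubault-Larrecq, S. Halfon, P. Karandikar, K. Narayan Kumar and Ph. Schnoebelen, *The ideal approach to computing closed subsets in well-quasi-orderings*, arXiv:1904.10703 (2019).

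[5] G. Higman, *Ordering by divisibility in abstract algebras*, Proc. London Math. Soc. (3) 2 (1952), 326–336.

[6] M. Kabil and M. Pouzet, *Une extension d'un théorème de P. Jullien sur les âges de mots*, RAIRO Inform. Théor. Appl. 26 (1992), 449–482.
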